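\documentclass{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{On the pattern complexity of self-affine substitutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the number $p(n)$ of patterns of radius $n$ generated by a constant-shape substitution on $\Z^d$ whose expansion $L$ need not be a similarity. For a class containing all rectangular substitutions, in every dimension, we prove that $p(n)$ has exact order $n^\alpha(\log n)^\beta$. For primitive aperiodic $a\times b$ substitutions with $a<b$ we find all the orders which occur, and so obtain a planar counterpart of Pansiot's theorem: $\alpha=2+(1/\log a-1/\log b)\log\gamma$, where $\gamma$ is any weak Perron number in $[1,b]$, and $\beta$ is any non-negative integer, subject only to $\beta=0$ when $\gamma=b$. Irreducible expansions behave differently. For these we show that the Hansen--Robinson upper bound is attained by every primitive substitution which does not have pure point spectrum.
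\\ \\
\emph{Mathematics Subject Classification} 2020: primary: 37B10, 37B52, secondary: 68R15, 52C23.
\\ \\
\emph{Key words and phrases}: pattern complexity, substitution, self-affine tiling, automatic sequence, Perron number, pure point spectrum.
\end{abstract}

\section{Introduction}

The \emph{complexity function} $p(n)$ of a configuration of letters on $\Z^d$ counts the different patterns seen in balls of radius $n$. Its order of growth is a basic invariant of a system with zero entropy. For minimal aperiodic systems of polynomial complexity, this order is preserved by homeomorphisms of the associated tiling spaces, and its exponent is the box dimension of the transversal \cite{julien}. For one-dimensional substitutions the possible orders have been known since 1984 \cite{pansiot}.

\begin{thm}[Pansiot]
The complexity function of an infinite word generated by iterating a substitution has order $1$, $n$, $n\log\log n$, $n\log n$ or $n^2$.
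\end{thm}

Only the first two orders occur for substitutions of constant length \cite{cobham}. The higher dimensional versions of these are the substitutions of \emph{constant shape}, in which the length is replaced by an expanding integer matrix $L$. If $L$ is diagonalisable and $\lambda$ is the least modulus of its eigenvalues, then
\begin{equation}\label{HR}
p(n)\leq C\, n^{\log\lvert\det L\rvert/\log\lambda}.
\end{equation}
This bound is due to Hansen and Robinson \cite[Theorem 7.17]{robinson}; see also Cabezas and Leroy \cite[Proposition 3.6]{CL}. When $L$ is a similarity the exponent is $d$. Moutot and Petit-Jean \cite{MP} proved that $p(n)$ has order exactly $n^2$ for a class of planar substitutions, and put forward the goal of classifying two-dimensional substitutions by complexity, as Pansiot did in dimension one.
\\ \\
If the eigenvalues of $L$ have different moduli, then the exponent in (\ref{HR}) exceeds $d$. To our knowledge no general result on the true order was available in this case. Even for substitutions which replace each letter by a $2\times3$ block, it was not known whether $\log p(n)/\log n$ must converge, or which values the limit can take.
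\\ \\
We prove that every rectangular substitution has complexity of exact order $n^\alpha(\log n)^\beta$ (Theorem \ref{split}), and we solve the classification problem for primitive aperiodic rectangular substitutions in the plane (Theorem \ref{plane}). The list is infinite for each fixed size $a\times b$ with $a<b$, and its exponents are dense between $2$ and the exponent in (\ref{HR}). When the characteristic polynomial of $L$ is irreducible we find rigidity instead: any drop from the order in (\ref{HR}) forces pure point spectrum (Theorem \ref{irred}).

\subsection{Constant-shape substitutions and notation}

Let $L$ be a $d\times d$ integer matrix whose eigenvalues all have modulus greater than $1$, and let $F\ni0$ be a set of representatives for $\Z^d/L\Z^d$. A \emph{substitution} $\sigma$ on a finite alphabet $A$ is a family of maps $\sigma_f:A\to A$, $f\in F$. It acts on configurations $x\in A^{\Z^d}$ by
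\[
\sigma(x)(Lm+f)=\sigma_f(x(m)).
\]
It is \emph{bijective} if every $\sigma_f$ is a bijection, and \emph{rectangular}, of size $b_1\times\dots\times b_d$, if $L=\operatorname{diag}(b_1,\dots,b_d)$ and $F=\prod_i\{0,\dots,b_i-1\}$. Put $F_k=F+LF+\dots+L^{k-1}F$. For $f=\sum_{t<k}L^tf_t\in F_k$ we have
\[
\sigma^k(x)(L^km+f)=\sigma^k_f(x(m)),\qquad\text{where }\ \sigma^k_f=\sigma_{f_0}\circ\dots\circ\sigma_{f_{k-1}}.
\]
For $c\in A$ the \emph{block} $\sigma^k(c)$ is the pattern $f\mapsto\sigma^k_f(c)$ on $F_k$. The shift is $(S^ux)(m)=x(m+u)$, so that $\sigma S^u=S^{Lu}\sigma$. The compact set
\[
Q=\Big\{\sum_{i\geq1}L^{-i}f_i: f_i\in F\Big\}
\]
contains every $L^{-k}F_k$. Hence $\Z^d+Q$ is closed and dense, and so $Q$ has non-empty interior by Baire's theorem.
\\ \\
We call $\sigma$ \emph{primitive} if the sets $F_k$ contain arbitrarily large balls of $\Z^d$ and, for some $k$, every block $\sigma^k(c)$ contains every letter. In this case $X$ denotes the set of configurations all of whose finite patterns occur in blocks. The subshift $X$ is minimal and uniquely ergodic, $\sigma(X)\subseteq X$, and some power of $\sigma$ has a fixed point in $X$; see \cite[Sections 2.3 and 3]{CL}. By minimality all points of $X$ have the same patterns and the same periods, and
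\begin{equation}\label{decomp}
X=\bigcup_{f\in F_k}S^f\sigma^k(X)\qquad(k\geq0).
\end{equation}
We call $\sigma$ \emph{aperiodic} if the only period is $0$. It has \emph{pure point spectrum} if the eigenfunctions of the shift span a dense subspace of $L^2(X)$.
\\ \\
For a configuration or a subshift, $p(E)$ denotes the number of patterns seen on translates of a finite set $E\subset\Z^d$. We write $p(n)$ when $E=B(n)=\{u\in\Z^d:\lvert u\rvert\leq n\}$, and $p(n_1,n_2)$ when $E$ is an $n_1\times n_2$ rectangle. The symbols $\lesssim$ and $\asymp$ denote inequality and equality up to positive constant factors, for large values of the variable. Digit expansions are always written with the least significant digit first.
\\ \\
A \emph{Perron number} is a real algebraic integer, at least $1$, which exceeds the moduli of its other conjugates. A \emph{weak Perron number} is a positive $k$th root of a Perron number, for some $k\geq1$. We will use the following known facts.

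\begin{itemize}
\item[(F1)] \emph{Recognisability} \cite{solomyak, cabezas}; see \cite[Section 2.3]{CL}. If $\sigma$ is primitive and aperiodic, then (\ref{decomp}) is a partition into clopen sets. (There $L$ expands the Euclidean norm, which is arranged by taking a power.) We thus have continuous surjections $\theta_k:X\to\Z^d/L^k\Z^d$ defined by $\theta_k(S^f\sigma^kz)=f$. They satisfy $\theta_k(S^uy)=\theta_k(y)+u$ and
\begin{equation}\label{phase}
\theta_{k+1}(S^f\sigma^kz)=f+L^k\theta_1(z).
\end{equation}

\item[(F2)] Relations between words of equal length which are recognised by finite automata, reading the words in parallel, are closed under Boolean operations and quantification \cite{BHMV}. In particular, the lexicographically least members of the classes of such an equivalence relation form a regular language.

\item[(F3)] Let $M$ be a non-negative integer square matrix. By Perron--Frobenius theory there is $\kappa\geq1$ such that, as $\ell\to\infty$ through multiples of $\kappa$, each entry of $M^\ell$ is eventually zero or is $\asymp\rho^\ell\ell^\beta$, for a weak Perron number $\rho$ and an integer $\beta\geq0$. Conversely, every Perron number is the spectral radius of a primitive non-negative integer matrix \cite{lind}.

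\item[(F4)] \emph{The Fine--Wilf theorem.} A word of length at least $\pi+\pi'$ with periods $\pi$ and $\pi'$ has period $\gcd(\pi,\pi')$.
\end{itemize}

\section{Results}

The behaviour of $p(n)$ depends on whether the directions in which $L$ expands at different rates are rational. Sections \ref{secsplit} and \ref{secplane} deal with rational directions and Section \ref{secirred} with irrational ones. The lemmas are proved in Section \ref{prelim} and the theorems in Section \ref{mainproofs}.

\subsection{Split expansions}\label{secsplit}

\begin{defn}
The matrix $L$ is \emph{split} if it is diagonalisable over $\mathbb{C}$ and, for each irreducible factor over $\mathbb{Q}$ of its characteristic polynomial, all the roots of that factor have the same modulus.
\end{defn}

Diagonal matrices are split, and so are powers of split matrices. Let $\lambda_1<\dots<\lambda_r$ be the distinct moduli of the eigenvalues of $L$, and interpret $1/\log\lambda_{r+1}$ as $0$. A \emph{coding} of $x\in A^{\Z^d}$ is a configuration $\tau\circ x$, where $\tau$ is any map defined on $A$.

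\begin{lma}[matrix formula]\label{matrix}
Suppose that $L$ is split, and let $p$ be the complexity function of a coding of a fixed point of $\sigma$. There are square matrices $M_1,\dots,M_r$, a row vector $\mathbf{v}$ and a column vector $\mathbf{w}$, all with non-negative integer entries, with the following property. For each integer $\kappa\geq1$ there is $C$ such that, for all $n>1$,
\[
p(n/C)\ \leq\ \mathbf{v}\,M_r^{k_r}M_{r-1}^{k_{r-1}-k_r}\cdots M_1^{k_1-k_2}\,\mathbf{w}\ \leq\ p(Cn),
\]
where $k_i$ is the least multiple of $\kappa$ with $\lambda_i^{k_i}\geq n$.
\end{lma}

This leads to our first theorem, which requires neither primitivity nor aperiodicity.

\begin{thm}\label{split}
Suppose that $L$ is split, and let $p$ be the complexity function of a coding of a fixed point of a power of $\sigma$. Then there are weak Perron numbers $\rho_1,\dots,\rho_r$ and an integer $\beta\geq0$ such that
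\[
p(n)\asymp n^\alpha(\log n)^\beta,\qquad\alpha=\sum_{i=1}^r\Big(\frac1{\log\lambda_i}-\frac1{\log\lambda_{i+1}}\Big)\log\rho_i.
\]
In particular, this holds for the subshift of any primitive substitution with split expansion.
\end{thm}

\subsection{The classification in the plane}\label{secplane}

Let $\sigma$ be a primitive aperiodic rectangular substitution of size $a\times b$, where $2\leq a<b$. Since $A$ is finite, we may fix $k_0\geq1$ such that two letters which have the same block at some level have the same block at level $k_0$. Put $\tau(c)=\sigma^{k_0}(c)$. A \emph{strip} is a bi-infinite word of the form
\[
w(t)=\big(\tau(z(t,0)),\,\tau(z(t,1))\big),\qquad t\in\Z,
\]
with $z\in X$. Let $q(T)$ be the number of words of length $T$ which occur in strips.

\begin{lma}[reduction to strips]\label{reduction}
There is $C$ such that, for all $k\geq k_0$,
\[
p(b^k/C)\ \leq\ (ab)^k\,q\big(\lceil(b/a)^k\rceil+1\big)\ \leq\ p(Cb^k).
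\]
\end{lma}

\begin{lma}[growth of strips]\label{strips}
We have $q(a^j)\asymp(a\gamma)^jj^\beta$ for a weak Perron number $\gamma\leq b$ and an integer $\beta\geq0$, with $\beta=0$ if $\gamma=b$.
\end{lma}

Automata show readily that the growth rate $a\gamma$ is a weak Perron number. The main point of Lemma \ref{strips} is that $\gamma$ itself is one. This turns out to be the only arithmetic restriction.

\begin{thm}\label{plane}
Let $2\leq a<b$ be integers.
\begin{itemize}
\item[(1)] Let $\sigma$ be a primitive aperiodic substitution on $\Z^2$ whose expansion has integer eigenvalues of moduli $a$ and $b$. Then
\begin{equation}\label{list}
p(n)\asymp n^{2+\left(\frac1{\log a}-\frac1{\log b}\right)\log\gamma}\,(\log n)^\beta
\end{equation}
for a weak Perron number $\gamma\in[1,b]$ and an integer $\beta\geq0$, with $\beta=0$ if $\gamma=b$.
\item[(2)] For every such pair $(\gamma,\beta)$ there is a primitive aperiodic rectangular substitution of size $a\times b$ which satisfies (\ref{list}).
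\end{itemize}
\end{thm}

\begin{cor}
For fixed $a<b$, the complexity exponents of primitive aperiodic $a\times b$ substitutions form a dense subset of $[2,\,1+\log b/\log a]$. Each of these exponents, other than the largest, is shared by infinitely many such substitutions with pairwise non-homeomorphic tiling spaces.
\end{cor}

\begin{proof}
Roots of positive integers are weak Perron numbers and are dense in $[1,b]$. For the second claim vary $\beta$, and use Julien's theorem \cite{julien} that minimal aperiodic subshifts with homeomorphic suspensions satisfy $p(n/C)\lesssim p'(n)\lesssim p(Cn)$ for some $C$.
\end{proof}

\subsection{Irreducible expansions}\label{secirred}

We call $L$ \emph{irreducible} if its characteristic polynomial is irreducible over $\mathbb{Q}$. Two letters are \emph{separated} if they have different images under every composition of the maps $\sigma_f$. We call $\sigma$ \emph{separating} if, for all letters $c\neq c'$, there are $k\geq0$ and $f\in F_k$ such that $\sigma_f^k(c)$ and $\sigma_f^k(c')$ are separated. Bijective substitutions are separating.

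\begin{lma}[separating factor]\label{core}
Suppose that $L$ is irreducible and that $\sigma$ is primitive and does not have pure point spectrum. Then some coding maps $X$ onto the subshift of a primitive, aperiodic, separating substitution with the same $L$ and $F$.
\end{lma}

\begin{thm}\label{irred}
Let $\sigma$ be a primitive substitution on $\Z^d$ with irreducible expansion $L$, and let $\lambda$ be the least modulus of an eigenvalue of $L$. If $\sigma$ does not have pure point spectrum, or if $\sigma$ is bijective and aperiodic, then
\[
p(n)\asymp n^{\log\lvert\det L\rvert/\log\lambda}.
\]
\end{thm}

The exponent here exceeds $d$ unless all the eigenvalues have the same modulus. We therefore obtain a combinatorial criterion for pure point spectrum.

\begin{cor}
Suppose that $L$ is irreducible and has two eigenvalues of different moduli. Then every primitive substitution with expansion $L$ and $p(n)=O(n^d)$ has pure point spectrum.
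\end{cor}

A $2\times2$ expansion with eigenvalues of different moduli either has integer eigenvalues or is irreducible. Among primitive aperiodic substitutions with such an expansion, Theorems \ref{plane} and \ref{irred} therefore leave open only those with irreducible expansion and pure point spectrum. We do not treat expansions which are neither split nor irreducible, or substitutions of non-constant shape.

\section{Examples}

For a non-zero integer $m$, let $v_b(m)$ be the largest $v$ such that $b^v$ divides $m$. We will use the following observation several times:
\begin{equation}\label{val}
\text{if } u\neq0 \text{ and } v_b(m)=v_b(u)+1,\ \text{ then } v_b(m+u)=v_b(u).
\end{equation}
The same is true on $\Z^d$ for the valuation defined by the subgroups $L^v\Z^d$.

\subsection{An irreducible expansion}

Let $A=\Z/2\Z$ and
\[
L=\begin{pmatrix}0&-5\\1&-5\end{pmatrix},\qquad F=\{0,1,2,3,4\}\times\{0\}.
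\]
The eigenvalues are $-(5\pm\sqrt5)/2$, and the sets $F_k$ increase to $\Z^2$ by \cite{gilbert}.
\\ \\
First let $\sigma_0(c)=c$, and $\sigma_f(c)=c+1$ for $f\neq0$. This primitive bijective substitution fixes the point $x\in X$ for which $x(m)$ is the parity of the number of non-zero digits of $m$. Its group of periods $P$ satisfies $u\in P\Leftrightarrow Lu\in P$ for $u\in\Z^2$. If $P\neq\{0\}$, then $\Z^2/P$ is finite and some $L^k$, $k\geq1$, acts trivially on it. With $e=(1,0)$ this gives $1=x(2e)=x(L^ke+e)=0$. So $\sigma$ is aperiodic, and Theorem \ref{irred} gives
\[
p(n)\asymp n^\alpha,\qquad\alpha=\frac{\log5}{\log\big((5-\sqrt5)/2\big)}\approx4.975.
\]
Now let $\sigma_0(c)=c+1$, and $\sigma_f(c)=0$ for $f\neq0$. This primitive substitution records the parity of the valuation, and so is aperiodic by (\ref{val}). The integer quadratic form $\det(u,Lu)$ has no non-trivial zero on $\Z^2$ and is multiplied by $5$ under $L$. Non-zero vectors of $L^k\Z^2$ therefore have length $\gtrsim5^{k/2}$, and for a suitable $k$ with $5^k\asymp n^2$ the ball $B(n)$ meets each coset of $L^k\Z^2$ at most once. A pattern on $B(n)$ is then determined by $\theta_k$ and one letter, so $p(n)\lesssim n^2$. Thus aperiodicity alone is not enough in Theorem \ref{irred}.

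\subsection{Exponents below the dimension}

Aperiodic linearly repetitive configurations satisfy $p(n)\gtrsim n^d$ \cite{lenz}, whereas an unpublished example of Cassaigne shows that repetitivity alone does not imply this when $d\geq3$. We show that it fails even for primitive rectangular substitutions.
\\ \\
Let $3\leq d<b$ and $L=\operatorname{diag}(2,\dots,2,b)$. Letters are vectors $(\eta,\varphi_1,\dots,\varphi_{d-1})\in\{0,1\}^d$, on which the digit $(i_1,\dots,i_{d-1},e)$ acts by
\[
\eta\mapsto\begin{cases}1-\eta&e=0\\0&e\neq0\end{cases}
\qquad\qquad
\varphi_l\mapsto\begin{cases}0&e\neq l\\1&e=l,\ i_l\neq0\\\varphi_l&e=l,\ i_l=0.\end{cases}
\]
The digit $(1,\dots,1)$ acts as a constant map, and keeping only the letters reachable from its value gives a primitive substitution. Let $r_l(h)$ be the length of the initial run of digits $l$ in the base $b$ expansion of $h$. The patterns of $X$ are those of the configuration given at sites $(m,h)$ with positive coordinates by
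\[
\eta=v_b(h)\bmod2,\qquad\varphi_l=0\iff2^{r_l(h)}\mid m_l.
\]
A period has last coordinate zero by (\ref{val}), and its other coordinates are divisible by every power of $2$. So $\sigma$ is aperiodic.
\\ \\
Consider a cube of side $n=b^k$ and fix its position modulo $L^k\Z^d$. This determines $\eta$ except at one height, and each $\varphi_l$ except at the one height $h$ with $r_l(h)\geq k$. Within the cube $\lfloor h/b^k\rfloor$ takes at most two consecutive values, and these cannot both begin with a repeated digit from $\{1,\dots,d-1\}$. Hence $r_l(h)\geq k+2$ occurs for at most one $l$. For that $l$, the zeros of $\varphi_l$ at the exceptional height form a class modulo some $2^r$ inside a known class modulo $2^k$. Such classes have $O(n/2^k)$ different traces on an interval of length $n$. There are boundedly many choices for everything else, so
\[
p(n)\lesssim2^{k(d-1)}b^k\cdot n/2^k=n^{2+(d-2)\log2/\log b}.
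\]
This exponent is less than $d$, and tends to $2$ as $b\to\infty$.

\section{Proofs of preliminary lemmas}\label{prelim}

\subsection{Proof of Lemma \ref{matrix}}\label{matrixproof}

We first replace balls by windows which can be described digit by digit. We then count patterns by selecting one representative of each with an automaton, as Charlier, Rampersad and Shallit \cite{CRS} did for automatic sequences.
\\ \\
Since $L$ is split, $\R^d=V_1\oplus\dots\oplus V_r$, where $V_i$ is a rational $L$-invariant subspace carrying a norm with $\|Lu\|=\lambda_i\|u\|$. Give $\R^d$ the maximum of these norms. Let $W_i=V_1\oplus\dots\oplus V_i$ and $W_0=\{0\}$. By rationality there is $R$ such that, for each $i$, every point of $W_i$ is within distance $R$ of $W_i\cap\Z^d$. Let
\[
D_i=\{e\in W_i\cap\Z^d:\|e\|\leq(1+\lambda_r)(R+1)\}.
\]
Given $\kappa$ and $n$, write $K=k_1$ and $i(t)=\#\{i:k_i>t\}$, and define
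\[
U_n=\sum_{t=0}^{K-1}L^tD_{i(t)}.
\]
Only the terms with $t<k_l$ contribute to the $V_l$-component of a point of $U_n$. That component therefore has norm $\lesssim\lambda_l^{k_l}\leq\lambda_l^\kappa n$, so $U_n\subseteq B(Cn)$.

Conversely, let $u\in\Z^d$ with $\|u\|\leq n$. If $l>i(t)$, then $t\geq k_l$ and the $V_l$-component of $L^{-t}u$ has norm at most $1$. So there are $u_t\in W_{i(t)}\cap\Z^d$ with $\|u_t-L^{-t}u\|\leq R+1$, where $u_0=u$ and $u_K=0$. Then $e_t=u_t-Lu_{t+1}$ belongs to $D_{i(t)}$, and $u=\sum_{t<K}L^te_t\in U_n$. Increasing $C$ if necessary, we obtain
\[
p(n/C)\leq p(U_n)\leq p(Cn).
\]

Let the configuration be $y=\tau\circ x$, where $\sigma(x)=x$. Write a site as $z=L^Km+\sum_{t<K}L^tf_t$ with $f_t\in F$, and let $u=\sum_{t<K}L^te_t$ with $e_t\in D_r$. Define digits $g_t\in F$ and carries $c_t\in\Z^d$ by
\[
c_0=0,\qquad f_t+e_t+c_t=g_t+Lc_{t+1}.
\]
Since $L^{-1}$ is a contraction, all carries lie in a finite set $N$ which depends only on $L$, $F$ and $D_r$. We have $z+u=L^K(m+c_K)+\sum_{t<K}L^tg_t$, and so
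\begin{equation}\label{output}
y(z+u)=\tau\sigma_{g_0}\cdots\sigma_{g_{K-1}}\big(\omega(c_K)\big),\qquad\text{where }\omega=(S^mx)|_N.
\end{equation}

A \emph{code} is a word $(i_0,f_0)\dots(i_{K-1},f_{K-1})\,\omega$, of any length, in which $1\leq i_t\leq r$, $f_t\in F$, and $\omega$ is a pattern of $x$ on $N$. Its \emph{type} is the sequence $(i_t)$. Call two codes of the same type \emph{equivalent} if the right hand side of (\ref{output}) takes the same value for both, for every choice of $e_t\in D_{i_t}$. Every code of type $(i(t))_{t<K}$ comes from some site $z$, so $p(U_n)$ is the number of equivalence classes of this type.

Inequivalence is recognised by a non-deterministic finite automaton. It guesses the $e_t$ and stores, for each of the two codes, the current carry and the current map $\tau\sigma_{g_0}\cdots\sigma_{g_t}$ on $A$. By (F2), the least codes in their classes are accepted by a deterministic finite automaton, which does not depend on $n$ or $\kappa$. Let $M_i(s,s')$ be the number of $f\in F$ such that $(i,f)$ leads from state $s$ to state $s'$. Let $\mathbf{v}$ indicate the initial state, and let $\mathbf{w}(s)$ be the number of $\omega$ leading from $s$ to acceptance. Then
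\[
p(U_n)=\mathbf{v}\,M_{i(0)}M_{i(1)}\cdots M_{i(K-1)}\,\mathbf{w},
\]
which is the required product. \hfill\qed

\subsection{Proof of Lemma \ref{reduction}}

We pull a square back by $L$ until its shorter side has unit length, and then count along the longer side only. The same stopping rule is used to compute box dimensions of self-affine carpets \cite{mcmullen, fraser}.
\\ \\
Let $k\geq k_0$, $T\geq2$ and $y=S^f\sigma^kz$, with $f\in F_k$ and $z\in X$. The block $\sigma^k(c)$ and the symbol $\tau(c)$ determine one another. The pattern of $y$ on $[0,(T-1)a^k)\times[0,b^k)$ is therefore determined by $f$ and the values of $\tau\circ z$ on $[0,T)\times\{0,1\}$. Hence
\begin{equation}\label{stripupper}
p\big((T-1)a^k,\,b^k\big)\leq(ab)^kq(T).
\end{equation}

For the other direction, use continuity to choose an integer $R\geq2$ such that the pattern on $[1-R,R-1]^2$ determines $\theta_{k_0+1}$. We claim that the pattern on $L^k[-R,R]^2$ determines $\theta_k$. Suppose that $y,y'\in X$ agree there and that $\theta_i(y)=\theta_i(y')$ for some $i<k$, as is trivially true for $i=0$. Write $y=S^g\sigma^iz$ and $y'=S^g\sigma^iz'$ with $g\in F_i$. For $m\in[1-R,R-1]^2$ the set $L^im+F_i-g$ lies in $L^k[-R,R]^2$. So $\sigma^i(z(m))=\sigma^i(z'(m))$, and thus $\tau(z(m))=\tau(z'(m))$. It follows that $\sigma^{k_0}z$ and $\sigma^{k_0}z'$ agree on $[1-R,R-1]^2$ and have the same image under $\theta_{k_0+1}$. Two applications of (\ref{phase}) give $\theta_1(z)=\theta_1(z')$ and then $\theta_{i+1}(y)=\theta_{i+1}(y')$. The claim follows by induction.

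Consequently the pattern of $S^f\sigma^kz$ on $E=L^k([-R,T+R]\times[-R,R])$ determines $f$, and then also $\tau\circ z$ on $[0,T)\times\{0,1\}$. As $f$ and $z$ are arbitrary,
\begin{equation}\label{striplower}
(ab)^kq(T)\leq p(E\cap\Z^2).
\end{equation}
The lemma follows on taking $T=\lceil(b/a)^k\rceil+1$ in (\ref{stripupper}) and (\ref{striplower}). \hfill\qed

\subsection{Proof of Lemma \ref{strips}}

Throughout the proof $T=a^j$.
\\ \\
\emph{Step 1: counting definable words.} Fix an integer $K\geq2$. Call a property of words of length $KT$ \emph{definable} if it is expressed by a single first order formula, for all $j$, using variables for positions, order, addition, the constant $T$ and the letters at given positions. We claim that the number of words of length $KT$ which occur in strips and have a given definable property is of the form $\mathbf{v}M^j\mathbf{w}$, with non-negative integer entries.

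By (\ref{decomp}), each word of length $KT$ in a strip is read from $\tau\circ\sigma^j(z)$ at the sites $(s+t,h)$ and $(s+t,h+1)$, $0\leq t<KT$, for some $z\in X$ and $(s,h)\in F_j$. Encode it by the $j$ digits of $(s,h)$, followed by the pattern of $z$ on $[0,K]\times\{0,1\}$. Encode a position $t$ by its first $j$ digits in base $a$, followed by $\lfloor t/T\rfloor$. Order, addition and the condition $t=T$ are recognised by finite automata. So is the relation that a coded word has a given letter at position $t$, by the carry computation (\ref{output}). By (F2), the least codes of the words with the given property form a regular language, and the claim follows.

Taking the trivial property, (F3) and the monotonicity of $q$ give
\begin{equation}\label{qorder}
q(a^j)\asymp\rho^jj^\beta
\end{equation}
for some $\rho\geq1$ and some integer $\beta\geq0$. There are $O((ab)^j)$ codes, so $\rho\leq ab$, with $\beta=0$ in case of equality.

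If $q(\ell)=q(\ell+1)$ for some $\ell$, then $q$ is bounded and there are only finitely many strips, which therefore have a common period. Then $\sigma^{k_0}z$ has a non-zero horizontal period for every $z\in X$, contrary to aperiodicity. So $q(\ell)\geq\ell$, and $\rho\geq a$. It remains to show that $\gamma=\rho/a$ is a weak Perron number.
\\ \\
\emph{Step 2: markers.} We will divide $q(T)$ by $T$ by counting only words which are anchored at a marker. Our markers are similar to the synchronizing sets of Kempa and Kociumaka \cite{KK}. By (\ref{qorder}) and $\rho>1$, we may fix an integer $H\geq3$ such that
\begin{equation}\label{half}
q(\lceil2T/H\rceil)\leq q(T)/2
\end{equation}
for all large $j$. For a strip $w$ write $w_t=w[t,t+T)$, and order these words lexicographically. Call the position $t$ \emph{periodic} if $w_t$ has a period at most $T/H$. Call $t$ a \emph{marker} if either
\begin{itemize}
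\item[(i)] $t$ is not periodic, and $w_t\leq w_s$ whenever $\lvert s-t\rvert\leq T$; or
\item[(ii)] $t$ is periodic and $t-1$ is not.
\end{itemize}
This depends only on $w[t-T,t+2T)$.

Markers are sparse. Indeed, let $0<t'-t\leq T/H$. If $t$ and $t'$ both satisfied (i), then $w_t=w_{t'}$ and $t$ would be periodic. If both are periodic, then $w_t$ and $w_{t'}$ overlap in at least $2T/H$ places. By (F4) the whole word $w[t,t'+T)$ then has a period at most $T/H$, so $t'$ does not satisfy (ii). Hence any $T$ consecutive positions include at most $2H$ markers.

Next put $J=\lvert A\rvert^6+2$. We claim that if $0$ is not periodic, then there is a marker in $[0,JT)$. By (\ref{decomp}), $w$ is a concatenation of words of length $T$ taken from a set, depending on $w$, of size at most $\lvert A\rvert^2$. By the pigeonhole principle there are $0\leq u<u'<(J-1)T$ with
\[
w[u,u+3T)=w[u',u'+3T).
\]
The sequence of words $w_s$, $u\leq s\leq u'+2T$, thus has period $u'-u$, and so attains its minimum at some $t\in[u+T,u'+T)$. Then $w_t\leq w_s$ whenever $\lvert s-t\rvert\leq T$. If $t$ is not periodic, it satisfies (i). Otherwise the first periodic position in $[0,t]$ satisfies (ii). This proves the claim.
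\\ \\
\emph{Step 3: counting anchored words.} Let $m(j)$ be the number of words $w[-JT,2T)$, where $w$ ranges over the strips with a marker at $0$. By (F4), two words of length $T$ which have periods at most $T/H$ and share their first $\lceil2T/H\rceil$ letters are equal. Every other word $w[0,T)$ is determined by a marker $t\in[0,JT)$ together with $w[t-JT,t+2T)$. Using (\ref{half}), we obtain
\[
q(T)\leq q(T)/2+JT\,m(j).
\]
Conversely, choose a strip $w$ for each of the $m(j)$ words, and for $0\leq t<T$ consider the word $w[-JT-t,\,3T-t)$. It has a marker at position $JT+t$, and together with $t$ it determines the original word. Since markers are sparse, each word of length $(J+3)T$ arises in this way at most $2H$ times. Hence
\[
T\,m(j)\leq2H\,q\big((J+3)T\big).
\]
These two inequalities and (\ref{qorder}) give $m(j)\asymp(\rho/a)^jj^\beta$. On the other hand, having a marker at position $JT$ is a definable property of words of length $(J+2)T$. By Step 1 and (F3), $\rho/a$ is a weak Perron number. \hfill\qed

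\subsection{Proof of Lemma \ref{core}}

We use the reduced substitution of Host and Parreau \cite{HP}; see also \cite{cabezas}. Let $d_k(c,c')$ be the proportion of sites at which the blocks $\sigma^k(c)$ and $\sigma^k(c')$ differ, and write $c\sim c'$ if $d_k(c,c')\to0$. This is an equivalence relation. It is preserved by each $\sigma_f$, because $d_{k+1}(c,c')$ is the average of $d_k(\sigma_fc,\sigma_fc')$ over $f\in F$. So $\sigma$ induces a primitive substitution $\bar\sigma$ on $A/{\sim}$, whose subshift $\bar X$ is the image of $X$.

Suppose that no pair reachable from the classes of $(c,c')$ is separated for $\bar\sigma$. Then from every pair reachable from $(c,c')$ one can reach a pair of equivalent letters, and hence a pair of equal letters. The finite Markov chain on pairs which applies a uniformly random $\sigma_f$ at each step is therefore absorbed in the diagonal almost surely. This says that $c\sim c'$. Thus $\bar\sigma$ is separating.

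Let $P$ be the group of periods of $\bar X$, and suppose that $P\neq\{0\}$. If $u$ is a period of $z\in\bar X$, then $Lu$ is a period of $\bar\sigma z$. So $LP\subseteq P$, and by irreducibility $P$ has finite index in $\Z^d$. For $z\in X$ and $u\in P$ we have $z(m)\sim z(m+u)$ for all $m$. By (\ref{decomp}), every $y\in X$ therefore differs from $S^{L^ku}y$ on a set of upper density at most
\[
\varepsilon_k=\max_{c\sim c'}d_k(c,c').
\]
Hence the invariant measure of $\{y:y(0)\neq y(L^ku)\}$ is at most $\varepsilon_k$. If $g:X\to\mathbb{C}$ depends only on the coordinates in a finite set $E$, it follows that
\[
\|g\circ S^m-g\|_2^2\leq4\,\|g\|_\infty^2\,\lvert E\rvert\,\varepsilon_k\qquad\text{for all }m\in L^kP.
\]
Since $L^kP$ has finite index and $\varepsilon_k\to0$, the orbit of $g$ is precompact in $L^2(X)$. Such functions $g$ are dense, so $\sigma$ has pure point spectrum, which is a contradiction. Thus $\bar\sigma$ is aperiodic. \hfill\qed

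\section{Proofs of the theorems}\label{mainproofs}

\subsection{Proof of Theorem \ref{split}}

We may replace $\sigma$ by a power, since the formula for $\alpha$ is unchanged when all the $\lambda_i$ and $\rho_i$ are raised to the same power. Apply Lemma \ref{matrix}, choosing $\kappa$ so that (F3) holds for all of $M_1,\dots,M_r$. With $k_{r+1}=0$, the exponents
\[
k_i-k_{i+1}=\Big(\frac1{\log\lambda_i}-\frac1{\log\lambda_{i+1}}\Big)\log n+O(1)
\]
are multiples of $\kappa$ and tend to infinity. Expand the matrix product as a finite sum of non-negative terms, each containing one entry of each $M_i^{k_i-k_{i+1}}$. By (F3), each term is eventually zero or is $\asymp n^\alpha(\log n)^\beta$, with $\alpha$ and $\beta$ of the stated form. The sum is positive and has the order of its largest term. This order is unaffected by multiplying $n$ by a constant, so it is also the order of $p(n)$. \hfill\qed

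\subsection{Proof of Theorem \ref{plane}}

For a primitive aperiodic rectangular substitution, the estimate $q(a^j)\asymp(a\gamma)^jj^\beta$ implies (\ref{list}). Indeed, by monotonicity it gives
\[
(ab)^kq\big(\lceil(b/a)^k\rceil+1\big)\asymp b^{2k}\,\gamma^{k(\log b/\log a-1)}\,k^\beta,
\]
which has the order of the right hand side of (\ref{list}) at $n=b^k$, and Lemma \ref{reduction} applies.
\\ \\
\textbf{(1) No other orders occur}
\\ \\
The rectangular case now follows from Lemma \ref{strips}. In general, replace $\sigma$ by an even power which has a fixed point $x\in X$. As before this does not affect the conclusion, so we may assume that the eigenvalues are $a$ and $b$. Let $u_1,u_2$ be corresponding integer eigenvectors, and put
\[
\Lambda=\Z u_1+\Z u_2,\qquad F'=\{iu_1+eu_2:0\leq i<a,\ 0\leq e<b\}.
\]
Let $E\subset\Z^2$ be a large ball for a norm in which $L^{-1}$ contracts. Then $E$ meets every coset of $\Lambda$, and $E+F'\subseteq LE+F$. Define $\tilde x(m)=(S^mx)|_E$ for $m\in\Lambda$. For $f\in F'$, the letter $\tilde x(Lm+f)$ is determined by $f$ and $\tilde x(m)$. So $\tilde x$ is a fixed point of a rectangular substitution $\tilde\sigma$ of size $a\times b$ on $\Lambda\cong\Z^2$, whose alphabet we take to be the range of $\tilde x$.

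Uniform recurrence passes to subgroups of finite index, so each pattern of $\tilde x$ occurs in every sufficiently large square of $\tilde x$. Hence $\tilde\sigma$ is primitive and its subshift is the orbit closure of $\tilde x$. It is aperiodic because $x$ is. Its complexity function satisfies $\tilde p(n)\leq p(Cn)$ and $p(n)\leq[\Z^2:\Lambda]\,\tilde p(Cn)$ for some $C$. The result for $\sigma$ therefore follows from the result for $\tilde\sigma$.
\\ \\
\textbf{(2) Every order occurs}
\\ \\
Consider a finite directed graph with vertex set $\mathcal{S}$, in which the edges leaving each vertex carry distinct labels from $\{0,\dots,b-1\}$. Write $s\cdot e$ for the endpoint of the edge labelled $e$ leaving $s$, if there is one. A word is \emph{readable} if it labels a path. Let $r(j)$ be the number of readable words of length $j$, and let $g(j)$ be the number of words which arise as the longest readable prefix of a word of length $j$. Then
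\[
r(j)\leq g(j)\leq\sum_{i\leq j}r(i),
\]
with equality on the right if some digit labels no edge. We first choose the graph so that $g(j)\asymp\gamma^jj^\beta$.

\begin{itemize}
\item If $\gamma=b$, take one vertex with $b$ loops.
\item If $\gamma=1$ and $\beta=0$, take one vertex and no edges. If $\gamma=1$ and $\beta\geq1$, take a directed path on $\beta$ vertices with edges labelled $1$, and add a loop labelled $0$ at each vertex. Then $r(j)\asymp j^{\beta-1}$ and the digit $2$ is unused.
\item If $1<\gamma<b$, then by (F3) some $\gamma^k$ is the spectral radius of a primitive non-negative integer matrix $M$. Passing to a power, we may assume that its row sums are less than $b^k$. Take $\beta+1$ copies of the graph of $M$ and add one edge from each copy to the next. The number of paths of length $\ell$ is $\asymp\gamma^{k\ell}\ell^\beta$. Label the edges leaving each vertex by distinct words of length $k$, and then replace these edges by the tree of prefixes of their labels. A word labels at most one path from each vertex, so $r(j)\asymp\gamma^jj^\beta$. Since $\gamma>1$, the same is true of $g(j)$.
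\end{itemize}

Letters are triples $(\varepsilon,\eta,\varphi)$, with $\varepsilon,\eta\in\{0,1\}$ and $\varphi:\mathcal{S}\to\{0,\dots,b-1,*\}$. Let $\sigma_{(i,e)}(\varepsilon,\eta,\varphi)=(\varepsilon',\eta',\varphi')$, where
\[
\varepsilon'=\begin{cases}1-\varepsilon&i=0\\0&i\neq0\end{cases}
\qquad\qquad
\eta'=\begin{cases}1-\eta&e=0\\0&e\neq0\end{cases}
\]
and
\[
\varphi'(s)=\begin{cases}*&\text{if $s\cdot e$ is undefined}\\e&\text{if $s\cdot e$ is defined and }i\neq0\\\varphi(s\cdot e)&\text{if $s\cdot e$ is defined and }i=0.\end{cases}
\]
The map $\sigma_{(1,1)}$ is constant, with value $c_0$ say. Keeping only the letters reachable from $c_0$ makes $\sigma$ primitive. Consider a site $(m,h)$ of a block, with $m,h>0$. Write $v=v_a(m)$ and let $h_0,h_1,\dots$ be the base $b$ digits of $h$. The letter at this site has $\varepsilon=v\bmod2$, $\eta=v_b(h)\bmod2$ and
\[
\varphi(s)=\begin{cases}h_v&\text{if $h_0\dots h_v$ labels a path from $s$}\\ *&\text{otherwise.}\end{cases}
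\]
These formulae define a configuration on the positive quadrant. It contains $\sigma^k(c_0)$ at $(a^k,b^k)+F_k$, so its patterns are exactly those of $X$. By (\ref{val}), applied to $\varepsilon$ and $\eta$, the substitution is aperiodic.

Let $\pi(h)$ be the longest readable prefix of $h_0\dots h_{j-1}$. The $a^j\times2$ pattern with lower left corner $(m,h)$ is determined by the following data: $m$ modulo $a^j$, the pair $(\pi(h),\pi(h+1))$, the two values of $\eta$, and the two letters in the one column whose coordinate is divisible by $a^j$. For each $\ell$, the first $\ell$ digits of $h$ and of $h+1$ determine one another. So the longer of $\pi(h)$ and $\pi(h+1)$ determines the other, and there are at most $2g(j)$ pairs. Hence
\[
q(a^j)\leq p(a^j,2)\lesssim a^jg(j).
\]

Now consider the $a^{j+1}\times1$ pattern starting at $(m,h)$. Its sites realise every valuation $0,\dots,j$. By (\ref{val}), two such patterns whose starting columns differ modulo $a^j$ differ in $\varepsilon$. So the pattern determines $m$ modulo $a^j$, and thus the location of a site of each valuation $v<j$. At that site $\varphi$ is identically $*$ unless $h_0\dots h_v$ is readable, in which case it reveals $h_v$. The pattern therefore determines $\pi(h)$ as well. Using (\ref{stripupper}) with $k=k_0$, we obtain
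\[
a^jg(j)\leq p(a^{j+1},1)\lesssim q(a^{j+2}).
\]
Thus $q(a^j)\asymp(a\gamma)^jj^\beta$, and (\ref{list}) follows. \hfill\qed

\subsection{Proof of Theorem \ref{irred}}

\textbf{Upper bound}
\\ \\
We recall the proof of (\ref{HR}), since we need a further consequence of it. Suppose that $n\|L^{-k}\|\leq1$. If $f,g\in F_k$, $u\in B(n)$ and $f+u=L^km+g$, then $m$ lies within distance $1$ of $Q-Q$, and hence in a fixed finite set $N$. So the pattern of $S^f\sigma^kz$ on $B(n)$ is determined by $f$ and $z|_N$, and
\[
p(n)\leq\lvert A\rvert^{\lvert N\rvert}\lvert\det L\rvert^k.
\]
An irreducible matrix is diagonalisable, so $\|L^{-k}\|\lesssim\lambda^{-k}$ and the upper bound follows.

When $\sigma$ is aperiodic, the maps $\theta_k$ combine to give a continuous equivariant map
\[
\theta:X\to G=\varprojlim\Z^d/L^k\Z^d.
\]
By the same argument, the points of one fibre of $\theta$ show at most $\lvert A\rvert^{\lvert N\rvert}$ patterns on any $B(n)$. Each fibre therefore has at most that many points.
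\\ \\
\textbf{Lower bound}
\\ \\
Codings do not increase complexity, so by Lemma \ref{core} we may assume that $\sigma$ is aperiodic and separating. We will show that the pattern on a ball of radius $O(\lambda^k)$ determines $\theta_k$, although such a ball may be far smaller than a block of level $k$.

For letters $c,c'$, let $\Delta(c,c')$ be the set of points $\sum_{i\geq1}L^{-i}f_i$, with $f_i\in F$, such that
\[
\sigma_{f_k}\cdots\sigma_{f_1}(c)\neq\sigma_{f_k}\cdots\sigma_{f_1}(c')\qquad\text{for all }k\geq0.
\]
If $c\neq c'$, then $\Delta(c,c')$ contains a set $L^{-k}(f+Q)$, because $\sigma$ is separating. It therefore has non-empty interior. For $z,z'\in X$ let
\[
\Delta(z,z')=\bigcup_{m\in\Z^d}\big(m+\Delta(z(m),z'(m))\big).
\]
Directly from the definition, if $u\in\Delta(z,z')$ and $i\geq0$, then there is $m\in\Z^d$ with
\begin{equation}\label{witness}
L^iu\in m+Q\qquad\text{and}\qquad\sigma^i(z)(m)\neq\sigma^i(z')(m).
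\end{equation}

Let $V\subseteq\R^d$ be the invariant line or plane belonging to an eigenvalue of modulus $\lambda$, so that $\lvert L^iv\rvert\lesssim\lambda^i\lvert v\rvert$ on $V$. The rational vectors orthogonal to $V$ form a proper subspace of $\mathbb{Q}^d$ which is invariant under the transpose of $L$. By irreducibility this subspace is $\{0\}$.
\\ \\
\emph{Claim. There is $R$ such that, for all $z,z'\in X$ with $\theta_1(z)\neq\theta_1(z')$ and all $u\in\R^d$, some $v\in V$ with $\lvert v\rvert\leq R$ satisfies $u+v\in\Delta(z,z')$.}
\\ \\
Let $\Omega$ be the quotient of $X\times X\times\R^d$ which identifies $(z,z',u)$ with $(S^mz,S^mz',u-m)$ for $m\in\Z^d$. It is compact, and $\R^d$ acts on it by addition in the last coordinate. The same construction applied to $G\times G\times\R^d$ gives a compact abelian group $\Sigma$. The map $\theta$ induces a continuous map $\Theta:\Omega\to\Sigma$ with finite fibres, which satisfies
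\[
\Theta(\omega+u)=\Theta(\omega)+\iota(u),\qquad\text{where }\iota(u)=[0,0,u].
\]

Let $\chi$ be a character of $\Sigma$, and write $\chi(\iota(u))=e^{2\pi i\xi\cdot u}$. For $m\in\Z^d$ we have $\iota(m)=[m,m,0]$, and characters of the profinite group $G\times G$ have finite order. So $\xi$ is rational. If $\chi$ is trivial on $\iota(V)$, then $\xi$ is also orthogonal to $V$, and hence $\xi=0$. By duality, $\iota(V)$ and $\iota(\R^d)$ have the same closure $\Sigma_0$.

Now let $M\subseteq\Omega$ be a minimal set for the action of $V$. Then $\Theta(M)$ is a coset of $\Sigma_0$. Each translate $M+u$, $u\in\R^d$, is also $V$-minimal and maps onto the same coset. Distinct minimal sets are disjoint and the fibres of $\Theta$ are finite, so $M$ has only finitely many distinct translates. Since $\R^d$ has no proper subgroup of finite index, $M$ is invariant under all of $\R^d$.

Let $\Omega'\subseteq\Omega$ be the compact invariant set on which $\theta_1(z)\neq\theta_1(z')$. Let $O\subseteq\Omega$ be the open set of points $[z,z',u]$ such that $u-m$ lies in the interior of $\Delta(z(m),z'(m))$ for some $m$. Every $\R^d$-orbit in $\Omega'$ meets $O$, because $z\neq z'$. The closure of any $V$-orbit in $\Omega'$ contains a $V$-minimal set, and hence a whole $\R^d$-orbit. So the $V$-orbit itself meets $O$. The open sets $O-v$, $v\in V$, thus cover $\Omega'$, and a finite subcover proves the Claim.
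\\ \\
Finally, let $y,y'\in X$ with $\theta_k(y)\neq\theta_k(y')$, and let $i<k$ be the largest integer with $\theta_i(y)=\theta_i(y')$. By (\ref{phase}) we have $y=S^f\sigma^iz$ and $y'=S^f\sigma^iz'$, where $f\in F_i$ and $\theta_1(z)\neq\theta_1(z')$. Apply the Claim with $u=L^{-i}f$, and then apply (\ref{witness}) to $u+v$. This gives $m\in\Z^d$ such that
\[
m-f\in L^iv-Q\qquad\text{and}\qquad y(m-f)\neq y'(m-f).
\]
Thus $y$ and $y'$ differ on $B(C\lambda^k)$, where $C$ depends only on $\sigma$. Since $\theta_k$ is onto, we conclude that
\[
p(C\lambda^k)\geq\lvert\det L\rvert^k
\]
for every $k$, and the lower bound follows by monotonicity. \hfill\qed

\end{document}
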